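\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\mdP}{\operatorname{mod}_{\mathcal P}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\T}{\mathcal T}

\title[A Morita theorem for stable categories]{Simple-minded systems and a
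Morita theorem for stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable equivalence which matches the simple modules of two algebras without
nodes is shown to preserve all their associated graded algebras and modules.
The equivalence is only assumed to be linear. It follows that a positively
graded algebra is determined, among such algebras, by its simple-minded system.
Up to nodes and semisimple summands, a triangular algebra is determined among
all algebras by its stable category alone, and each of its stable equivalences
agrees on objects with a Morita equivalence. Thus Mart\'{\i}nez-Villa's
question, whether stably equivalent selfinjective-free algebras are isomorphic,
has a positive answer for graded and for triangular algebras. An example in
characteristic two shows that the answer is negative in general.
\end{abstract}

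\maketitle

\section{Introduction}

Morita theory recovers an algebra from a category together with a
distinguished generator. A progenerator of a module category has an
endomorphism ring, a tilting complex in a derived category has one as well, and
in both cases this ring is the algebra one is looking for. In the stable
category $\smod A$ the regular module is zero. Koenig and Liu \cite{KL}
proposed to work with the simple modules instead. They axiomatised their
properties in the notion of a simple-minded system and proved that stable
equivalences preserve such systems. However, the stable endomorphism ring of a
simple-minded system is semisimple, so it is far from clear that the system
remembers the algebra it comes from.

\emph{We show that for positively graded algebras it does, and that the
hypothesis of a grading cannot be dropped.}

The problem has been studied before under additional assumptions on the
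equivalence. A stable equivalence of Morita type which sends simple modules to
simple modules is a Morita equivalence, by results of Linckelmann
\cite{Linckelmann} and Liu \cite{Liu}. It follows that triangular algebras are
determined by their stable equivalence classes of Morita type (\cite{DM},
\cite[Proposition 4.3]{KL}). For a self-injective algebra, Rickard and Rouquier
\cite{RR} reconstructed the graded algebra associated with the radical
filtration from the simple modules and the triangulated structure of the stable
category. The idea of comparing associated graded objects is taken from their
work.

A general stable equivalence comes with neither bimodules nor triangles, and
much less is known about it. Mart\'{\i}nez-Villa \cite{MV1990} singled out the
selfinjective-free algebras, for which every stable equivalence preserves the
simple modules. He proved that their quivers and Cartan matrices are stable
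invariants, and he asked whether the algebras themselves are. Hereditary
algebras are covered by the work of Auslander and Reiten \cite{AR1973}.
Recently, Chen and Xing \cite{CX} gave a positive answer for quadratic monomial
algebras.

Our main result (Theorem \ref{main}) concerns an arbitrary linear stable
equivalence which preserves the simple modules of two algebras $A$ and $B$
without nodes or semisimple summands. It transports every filtration of $A$,
with any positive weights, to a filtration of $B$ with the same associated
graded algebra, and it does the same for modules. The freedom to choose the
filtration is what turns this into an isomorphism theorem. If both algebras
admit positive gradings, they are isomorphic (Corollary \ref{graded}). If one
of them is triangular, no assumption on the simple modules or on a grading of
the other algebra is needed, and the stable equivalence agrees on all objects
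with a Morita equivalence (Theorem \ref{triangular}). This classifies the
algebras stably equivalent to a triangular algebra.

In the last section we construct, in characteristic two, two non-isomorphic
stably equivalent algebras without nodes and without projective-injective
modules, one of which has quadratic relations (Theorem \ref{counter}). This
settles Mart\'{\i}nez-Villa's question in the negative. Our results concern the
information contained in a given simple-minded system. They do not decide the
Auslander-Reiten conjecture on the number of simple modules.

\section{Definitions and basic properties}

Throughout, $k$ is an algebraically closed field, algebras are basic and finite
dimensional, modules are finitely generated left modules, and functors are
$k$-linear. For an algebra $A$ we write $J$ for its radical, $e_i$ for a
complete set of primitive orthogonal idempotents, $P_i=Ae_i$ and
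$S_i=P_i/JP_i$. For a second algebra $B$ we write $J'$, $P_i'$ and $S_i'$. By
$\soc(A)$ we mean the socle of the left regular module; it is a two-sided
ideal. The category of modules without non-zero projective summands is denoted
by $\mdP A$. It is closed under quotients. We regard a stable equivalence
$\alpha:\smod A\to\smod B$ as sending objects of $\mdP A$ to objects of
$\mdP B$. For Auslander-Reiten theory we refer to \cite{ARS}.

A simple module $S_i$ which is neither projective nor injective is a
\emph{node} if $Je_iJ=0$. We call an algebra \emph{reduced} if it has no nodes
and no semisimple summands. Splitting each node of $A$ into a source and a sink
and removing the semisimple summands gives a reduced algebra $A^{\rm red}$,
which is stably equivalent to $A$ (\cite[Theorem 2.10]{MV1980}).

\begin{Def}
A stable equivalence $\alpha:\smod A\to\smod B$ \emph{preserves simple modules}
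if it induces a bijection between the isomorphism classes of non-projective
simple modules of $A$ and of $B$.
\end{Def}

In the language of \cite{KL}, the simple-minded system formed by the
non-projective simple $A$-modules is sent to the corresponding system of $B$.

\begin{Rem}\label{automatic}
There are two known situations in which this condition is automatic.

(1) The algebra $A$ is \emph{triangular}, that is, its quiver has no oriented
cycle. Then $A$ has only one simple-minded system, and every stable equivalence
involving $A$ preserves simple modules (\cite[Proposition 4.1 and Corollary
4.2]{KL}).

(2) Both algebras are reduced and $A$ is \emph{selfinjective-free}, that is,
every indecomposable projective $A$-module lies in the orbit of a non-injective
projective module under the Nakayama functor (\cite[Section 3]{MV1990}; see
also \cite[Section 2.3]{CX}). For instance, a reduced algebra without non-zero
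projective-injective modules is selfinjective-free.
\end{Rem}

The underlying vector space of a module is not a functor on the stable
category. We shall use two functors which see parts of it. The first one is
$$R(X)=\Tor_1^A(A/J,X),\qquad e_jR(X)\simeq D\Ext^1_A(X,S_j),$$
where $D=\Hom_k(-,k)$. If $P$ is projective and $U\subseteq JP$, then
$R(P/U)=U/JU$. An exact sequence $0\to K\to E\to Y\to 0$ gives an exact
sequence
\begin{equation}\label{tor}
R(E)\lra R(Y)\stackrel{\delta}{\lra}\tp K\lra\tp E\lra\tp Y\lra 0 .
\end{equation}
When $K$ is semisimple, $\delta$ takes values in $K$ and has image $K\cap JE$.

The second functor is the stable socle. A map $S_j\to E$ is stably zero
precisely when it lifts to the projective cover of $E$. Hence
\begin{equation}\label{socle}
\sHom_A(S_j,E)=e_j\bigl(\soc E/\soc(A)E\bigr).
\end{equation}

For the rest of this section, $A$ and $B$ are reduced and
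$\alpha:\smod A\to\smod B$ is a stable equivalence which preserves simple
modules.

\begin{Lem}\label{basic}
The simple modules of $A$ and of $B$ can be labelled by the same set in such a
way that the following hold.

$(1)$ $S_j$ is projective if and only if $S_j'$ is. Otherwise
$\alpha(S_j)\simeq S_j'$.

$(2)$ There are natural isomorphisms $r_j:e_jR(X)\to e_jR(\alpha X)$.

$(3)$ For $X\in\mdP A$, the tops of $X$ and $\alpha X$ have the same dimension
vector. If $f$ is a surjection in $\mdP A$, then every representative of
$\alpha(f)$ is surjective.
\end{Lem}

\begin{proof}
We use \cite[Lemma 3.1]{KL}, which extends \cite[Lemma 3.4]{AR1978}. For
reduced algebras it says the following. If $N$ is indecomposable and neither
projective nor injective, then
$\Ext^1_A(-,N)\simeq\Ext^1_B(\alpha-,\alpha N)$. If $N$ is simple projective,
then $\Ext^1_A(-,N)\simeq\Ext^1_B(\alpha-,N')$ for a simple projective module
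$N'$. The same holds for $\alpha^{-1}$.

An indecomposable non-injective module $N$ is determined by $\Ext^1(-,N)$, so
$N\mapsto N'$ is a bijection on simple projective modules. Moreover $\alpha$
matches the simple injective modules, for which both functors vanish. This
proves (1) and (2).

For $X\in\mdP A$ and $S$ simple we have $\Hom_A(X,S)=\sHom_A(X,S)$. A map $f$
is surjective if and only if $\Hom_A(f,S)$ is injective for all simple $S$.
This gives (3).
\end{proof}

We fix isomorphisms $\alpha(S_j)\simeq S_j'$ and put $r=\bigoplus_j r_j$.

\begin{Def}
A \emph{filtration} of $A$ is a chain of ideals
$A=F^0\supseteq F^1\supseteq F^2\supseteq\cdots$ with $F^1=J$,
$F^mF^n\subseteq F^{m+n}$ and $F^n=0$ for large $n$. An
\emph{$F$-filtration} of a module $X$ is a chain of submodules
$X=X^0\supseteq X^1\supseteq\cdots$ with $F^mX^n\subseteq X^{m+n}$ and $X^n=0$
for large $n$. The associated graded objects are denoted by $\gr_FA$ and
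$\gr X$. The algebra $A$ is \emph{positively graded} if it admits a grading
$A=\bigoplus_{n\geq0}A_n$ with $A_0$ semisimple.
\end{Def}

A positively graded algebra satisfies $A\simeq\gr_FA$ for
$F^n=\bigoplus_{m\geq n}A_m$. We do not ask for it to be generated in degrees
zero and one. Thus monomial algebras, triangular algebras and all algebras with
weighted homogeneous relations are positively graded.

Let $F$ be a filtration of $A$. We attach to certain filtered $A$-modules $X$
a \emph{partner} $X'$, which is a $B$-module with a chain of submodules $X'^n$.

(a) Let $X\in\mdP A$ have an $F$-filtration with $X^N=0$. For each $n<N$ choose
a representative $\alpha(X/X^{n+1})\to\alpha(X/X^n)$ of the image of the
projection. These maps are surjective. Put $X'=\alpha X$, and let $X'^n$ be the
kernel of the composite $X'\to\alpha(X/X^n)$. For $n\geq N$ put $X'^n=0$.

(b) Let $X=P_i$ be non-simple, with $X^n=F^ne_i$, and let $N$ be maximal with
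$X^N\neq0$. Apply (a) to $X/X^N$ and choose a projective cover
$P_i'\to\alpha(X/X^N)$ which induces the fixed isomorphism
$S_i'\simeq\alpha(S_i)$. Put $X'=P_i'$. Let $X'^n$ be the kernel of
$P_i'\to\alpha(X/X^n)$ for $n\leq N$, and put $X'^n=0$ for $n>N$.

In both cases we identify $\alpha(X/X^n)$ with $X'/X'^n$ in $\smod B$ for all
$n$. Then $\alpha$ sends projections to projections.

\begin{Prop}\label{layers}
In both cases $\dim X'=\dim X$, and the modules $X'^n/X'^{n+1}$ are semisimple.
In particular, $\alpha$ preserves the dimension of every module in $\mdP A$.
\end{Prop}

\begin{proof}
Compare the sequences (\ref{tor}) of $X/X^{n+1}\to X/X^n$ and of
$X'/X'^{n+1}\to X'/X'^n$. The module $X^n/X^{n+1}$ is semisimple, so Lemma
\ref{basic} gives
$$\dim X^n/X^{n+1}=\dim\tp(X'^n/X'^{n+1})\leq\dim X'^n/X'^{n+1}.$$
Hence $\dim X\leq\dim X'$. The same argument for $\alpha^{-1}$ and the radical
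filtrations of $B$ and $X'$ gives the opposite inequality. So equality holds for
every $n$.
\end{proof}

\section{Invariance of graded algebras and modules}

We keep the assumptions on $A$, $B$ and $\alpha$. Each of the two functors
above identifies a part of a layer $X^n/X^{n+1}$ with the corresponding part of
its partner: $R$ sees a submodule of the layer, and the stable socle sees a
quotient. The main point is that the two identifications agree where both are
defined.

A \emph{matched pair} consists of a surjection $p:E\to Y$ in $\mdP A$ and a
representative $p':E'\to Y'$ of $\alpha(p)$, where $E'=\alpha E$ and
$Y'=\alpha Y$, such that $K=\ker p$ and $K'=\ker p'$ are semisimple. We write
$\delta_p:R(Y)\to K$ and $\delta_{p'}:R(Y')\to K'$ for the maps in (\ref{tor}).

\begin{Lem}\label{key}
After multiplying each $r_j$ by a non-zero scalar, the following holds. For
every matched pair there is a linear bijection $\Phi:K\to K'$ with
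$\Phi(e_jK)=e_jK'$ for all $j$, such that

$(1)$ $\Phi\,\delta_p=\delta_{p'}\,r$;

$(2)$ for $x\in e_jK$, the functor $\alpha$ sends the map $S_j\to E$ given by
$x$ to the stable class of the map $S_j'\to E'$ given by $\Phi(x)$.
\end{Lem}

\begin{proof}
By (\ref{tor}), $K\cap JE$ is the cokernel of $R(p)$. So $r$ induces a
bijection
$$\varphi:K\cap JE\lra K'\cap J'E',\qquad\varphi\,\delta_p=\delta_{p'}\,r .$$
Put $K_0=K\cap\soc(A)E$ and $K_0'=K'\cap\soc(B)E'$. Since $E$ has no simple
projective quotient, $K_0\subseteq JE$; likewise $K_0'\subseteq J'E'$. By
(\ref{socle}) and the surjectivity of $p$, the kernel of $\sHom_A(S_j,p)$ is
$e_j(K/K_0)$. So $\alpha$ induces a bijection
$$\psi:K/K_0\lra K'/K_0' .$$
Write $\bar\varphi(x)$ for the class of $\varphi(x)$ in $K'/K_0'$.

\medskip
{\it Claim:} $\psi(x)\in k\,\bar\varphi(x)$ for every $x\in e_j(K\cap JE)$.

\medskip
{\it Proof of Claim:} Assume $x\neq0$ and factor $p$ as
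$E\stackrel{u}{\to}Z\stackrel{v}{\to}Y$ with $Z=E/kx$. Choose representatives
$u'$ and $v'$ of $\alpha(u)$ and $\alpha(v)$. The map $u'$ is surjective, and
its kernel is one-dimensional by Proposition \ref{layers}. As $x\in JE$, there
is $w\in e_jR(Z)$ with $\delta_u(w)=x$. This $w$ is not in the image of $R(u)$,
so $x'=\delta_{u'}(rw)$ is non-zero and spans $\ker u'$. The map $S_j\to E$
given by $x$ is killed by $u$. Therefore
\begin{equation}\label{psi}
\psi(x)\in kx'\quad\mbox{modulo }\soc(B)E'.
\end{equation}

The difference $v'u'-p'$ factors through a projective module and $p'$ is
surjective. Hence $v'u'=p'(1+\varepsilon)$ for an endomorphism $\varepsilon$ of
$E'$ which factors through a projective module. We have $x=\delta_p(R(v)w)$, and
the naturality of $r$ and of $\delta$ gives
$$\varphi(x)=\delta_{p'}\bigl(R(v')\,rw\bigr)=(1+\varepsilon)(x').$$
Since $x'\in\soc E'$, we have $\varepsilon(x')\in\soc(B)E'$. Together with
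(\ref{psi}) this proves the Claim.

\medskip
Fix $j$. Suppose that some matched pair has an element $x_1\in e_j(K\cap JE)$
with $\bar\varphi(x_1)\neq0$, and write $\psi(x_1)=\mu_j\bar\varphi(x_1)$. The
Claim for $\alpha^{-1}$ shows that $\psi^{-1}\bar\varphi(x_1)$ is a multiple of
the class of $x_1$. So this class is non-zero, and $\mu_j\neq0$.

Now take any matched pair and any $x_2\in e_j(K\cap JE)$ for that pair. The
direct sum of two matched pairs is a matched pair, and the Claim for the element
$(x_1,x_2)$ gives $\psi(x_2)=\mu_j\bar\varphi(x_2)$. If no $x_1$ exists, then
$\bar\varphi$ and $\psi$ both vanish on every $e_j(K\cap JE)$, and we put
$\mu_j=1$.

Replace $r_j$ by $\mu_jr_j$. Then $\bar\varphi=\psi$ on $K\cap JE$ for all
matched pairs. Define $\Phi$ to be $\varphi$ on $K\cap JE$, and to be any lift
of $\psi$ respecting the idempotents on a complementary submodule. It satisfies
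(1) and (2). It is bijective, because $\varphi$ is bijective and $\psi$ induces
a bijection $K/(K\cap JE)\to K'/(K'\cap J'E')$.
\end{proof}

\begin{Thm}\label{main}
Let $A$ and $B$ be reduced algebras and let $\alpha:\smod A\to\smod B$ be a
stable equivalence which preserves simple modules. Let $F$ be a filtration of
$A$.

$(1)$ There are a filtration $G$ of $B$ and an isomorphism of graded algebras
$\gr_FA\simeq\gr_GB$ which respects the idempotents $e_i$.

$(2)$ For every $X\in\mdP A$ and every $F$-filtration of $X$, there is a
$G$-filtration of $\alpha X$ such that $\gr X\simeq\gr(\alpha X)$ as graded
modules, with respect to the isomorphism in $(1)$.
\end{Thm}

\begin{proof}
Put $G^0=B$. For $n\geq1$, let $G^n$ be the left ideal of $B$ such that
$G^ne_i$ is the $n$-th submodule of the partner of $P_i$; if $P_i$ is simple,
let $G^ne_i=0$. Then $G^1=J'$.

Let $X$ be as in (a) or (b) of Section 2, with partner $X'$. In case (b) we only
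consider $n\geq1$. For every non-zero layer we choose a bijection
$$\Phi:X^n/X^{n+1}\lra X'^n/X'^{n+1}$$
by applying Lemma \ref{key} to the projections $X/X^{n+1}\to X/X^n$ and
$X'/X'^{n+1}\to X'/X'^n$. They form a matched pair by Proposition \ref{layers},
except for the last layer in case (b). There the two layers are $R(X/X^n)$ and
$R(X'/X'^n)$, and we put $\Phi=r$. Properties (1) and (2) of the lemma still
hold, the second because all maps to a projective module are stably zero. Zero
layers correspond to zero layers, by the proof of Proposition \ref{layers}.

In particular, we obtain bijections $\Phi:F^m/F^{m+1}\to G^m/G^{m+1}$ for
$m\geq1$. They are induced by
$$r:F^me_j/JF^me_j=R(P_j/F^me_j)\lra R(P_j'/G^me_j)=G^me_j/J'G^me_j .$$

We prove by descending induction on $n$ that, for all $m\geq1$,
\begin{equation}\label{mult}
G^mX'^n\subseteq X'^{m+n}\qquad\mbox{and}\qquad
\Phi(bx)=\Phi(b)\Phi(x)\ \mbox{ in }X'^{m+n}/X'^{m+n+1}
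\end{equation}
whenever $b\in F^m$ and $x\in X^n$. This is clear when $X^n=0$. Assume it for
$n+1$.

Let $x\in e_jX^n$ and let $x'\in e_jX'^n$ represent $\Phi(x)$. We may assume
$F^me_j\neq0$, since otherwise $G^me_j=0$ as well. Sending $e_j$ to $x$ defines
a map
$$f:P_j/F^me_j\lra X/X^{m+n}.$$
Choose a representative $f':P_j'/G^me_j\to X'/X'^{m+n}$ of $\alpha(f)$ and an
element $c\in e_jX'$ representing $f'(e_j)$. Then
$G^mc\subseteq X'^{m+n}$.

The composite of $f$ with the projection onto $X/X^{n+1}$ equals the projection
onto $S_j$ followed by the map given by $x$. By Lemma \ref{key}(2), the map
$P_j'/G^me_j\to X'/X'^{n+1}$ given by $c-x'$ is therefore stably zero. So it
lifts along the surjection $X'\to X'/X'^{n+1}$. This means that
$$c-x'=y+z\qquad\mbox{with }y\in X'^{n+1}\mbox{ and }G^mz=0.$$
By the induction hypothesis, $G^my\subseteq X'^{m+n+1}$. Hence
\begin{equation}\label{cx}
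b'x'\equiv b'c\pmod{X'^{m+n+1}}\qquad\mbox{for all }b'\in G^m .
\end{equation}
In particular $G^mx'\subseteq X'^{m+n}$. The elements $x'$ span $X'^n$ modulo
$X'^{n+1}$, which proves the inclusion in (\ref{mult}).

Now let $b\in F^me_j$, viewed as an element of $R(P_j/F^me_j)$, and let
$b'\in G^me_j$ represent $r(b)$. Let $\delta$ and $\delta'$ be the connecting
maps for the layers of degree $m+n$ of $X$ and $X'$. Then $\delta(R(f)b)=bx$
and $\delta'(R(f')b')=b'c$. Lemma \ref{key}(1), the naturality of $r$ and
(\ref{cx}) give
$$\Phi(bx)=\delta'\bigl(r\,R(f)b\bigr)=\delta'\bigl(R(f')b'\bigr)=b'c=b'x'
=\Phi(b)\Phi(x)$$
in $X'^{m+n}/X'^{m+n+1}$. This completes the induction.

For $X=P_i$, statement (\ref{mult}) says that $G^mG^n\subseteq G^{m+n}$ for
$m,n\geq1$ and that $\Phi$ is multiplicative. Since
$B=\bigoplus_ike_i\oplus G^1$, each $G^n$ is a two-sided ideal. So $G$ is a
filtration, and $\Phi$, extended by $e_i\mapsto e_i$, is the isomorphism in (1).
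For $X\in\mdP A$, statement (\ref{mult}) is (2).
\end{proof}

\begin{Cor}\label{graded}
Let $A$ and $B$ be reduced algebras, related by a stable equivalence which
preserves simple modules.

$(1)$ The graded algebras associated with the radical filtrations of $A$ and $B$
are isomorphic.

$(2)$ If $A$ is positively graded, then $B$ degenerates to $A$.

$(3)$ If $A$ and $B$ are both positively graded, then $A\simeq B$.

In particular, these conclusions hold for any two stably equivalent reduced
algebras one of which is selfinjective-free.
\end{Cor}

\begin{proof}
(1) Take $F^n=J^n$. Then $\gr_GB$ is generated in degrees zero and one, so
$G^n=J'^n+G^{n+1}$ for all $n$. Hence $G^n=J'^n$.

(2) For a suitable $F$ we have $A\simeq\gr_FA\simeq\gr_GB$. In the variety of
algebra structures on the vector space $B$, the algebra $\gr_GB$ lies in the
closure of the orbit of $B$ under the general linear group (cf.\
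\cite{Gabriel}).

(3) By (2), each of the two orbits lies in the closure of the other. Orbits are
open in their closures, so the two coincide.

The last statement follows from Remark \ref{automatic}(2).
\end{proof}

In (3), no compatibility between the two gradings and the equivalence is
required. In terms of simple-minded systems, the result reads as follows.

\begin{Cor}\label{sms}
Let $\Lambda$ be any algebra, and let $B_1$ and $B_2$ be reduced positively
graded algebras with stable equivalences $\alpha_s:\smod B_s\to\smod\Lambda$.
Let $\mathcal S_s$ be the image under $\alpha_s$ of the non-projective simple
$B_s$-modules. Then $B_1\simeq B_2$ if and only if the simple-minded systems
$\mathcal S_1$ and $\mathcal S_2$ lie in the same orbit under the stable
self-equivalences of $\Lambda$.
\end{Cor}

\begin{proof}
If $\beta(\mathcal S_1)=\mathcal S_2$, apply Corollary \ref{graded}(3) to
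$\alpha_2^{-1}\beta\alpha_1$. Conversely, an isomorphism of algebras induces a
stable equivalence $\gamma:\smod B_1\to\smod B_2$, and
$\alpha_2\gamma\alpha_1^{-1}$ sends $\mathcal S_1$ to $\mathcal S_2$.
\end{proof}

For stable equivalences of Morita type, the corresponding statement follows from
Linckelmann's theorem; it is used in \cite[Section 3]{KL} and in \cite{CKL}.

\begin{Ex}
(1) A local algebra with $J^2\neq0$ which is not self-injective is reduced and
selfinjective-free. So two such algebras which are stably equivalent have
isomorphic tangent cones, and they are isomorphic if both are
quasi-homogeneous.

(2) Let $H$ be a finite $p$-group of order at least three, and let $k$ have
characteristic $p$. By Carlson's description of endotrivial modules
\cite{Carlson}, the stable self-equivalences of $kH$ act transitively on its
simple-minded systems (see \cite[Section 3]{KL}). Hence every reduced algebra
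stably equivalent to $kH$ has the same associated graded algebra as $kH$.

(3) Nodes have to be excluded. The algebra $k[x,y]/(x,y)^2$ is stably equivalent
to the Kronecker algebra, and the equivalence preserves simple modules.
\end{Ex}

\section{Stable equivalences and triangular algebras}

For a triangular algebra one can choose the weights so that passing to the
associated graded object loses no information, either for the algebra or for its
modules.

\begin{Thm}\label{triangular}
Let $\alpha:\smod A\to\smod B$ be a stable equivalence between reduced algebras,
where $A$ is triangular. Then there is an isomorphism of algebras
$\theta:A\to B$ such that the induced equivalence
$\theta_*:\md A\to\md B$ satisfies $\theta_*X\simeq\alpha X$ for all
$X\in\mdP A$.
\end{Thm}

\begin{proof}
By Remark \ref{automatic}(1), $\alpha$ preserves simple modules. Choose distinct
natural numbers $h(i)$ such that $h(j)>h(i)$ whenever $e_jJe_i\neq0$. Put
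$$F^n=\bigoplus_{h(j)-h(i)\geq n}e_jAe_i,\qquad
X^n=\bigoplus_{h(i)\geq n}e_iX .$$
These are a filtration of $A$ and an $F$-filtration of $X$, with $\gr_FA=A$ and
$\gr X=X$.

Apply Theorem \ref{main}. The space $e_j(\gr_GB)e_i$ is concentrated in degree
$h(j)-h(i)$, and $e_i\gr(\alpha X)$ is concentrated in degree $h(i)$. So the
filtrations of $e_jBe_i$ and of $e_i\,\alpha X$ have at most one non-zero layer,
and we obtain canonical linear bijections $B\to\gr_GB$ and
$\alpha X\to\gr(\alpha X)$. They respect multiplication and the module
structure, because the degrees add:
$$\bigl(h(l)-h(j)\bigr)+\bigl(h(j)-h(i)\bigr)=h(l)-h(i),\qquad
\bigl(h(j)-h(i)\bigr)+h(i)=h(j).$$
The two parts of Theorem \ref{main} now give the two assertions.
\end{proof}

The reduced algebra $A^{\rm red}$ of a triangular algebra is again triangular.
So we obtain a complete classification.

\begin{Cor}\label{classification}
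Let $A$ be a triangular algebra and let $B$ be any algebra. Then $A$ and $B$ are
stably equivalent if and only if $A^{\rm red}\simeq B^{\rm red}$.
\end{Cor}

For example, incidence algebras of finite posets have no nodes. So a poset
without isolated points is determined by the stable category of its incidence
algebra.

The isomorphism in Theorem \ref{triangular} also exists for some algebras with
oriented cycles, again with no grading assumed on $B$.

\begin{Prop}\label{rigid}
Let $A=kQ/I$ be reduced and graded by positive weights on the arrows. Suppose
that $I$ is generated by homogeneous relations such that, for each of these
relations from $i$ to $j$ of degree $d$, the space $e_jAe_i$ vanishes in degrees
greater than $d$. If $B$ is reduced and there is a stable equivalence between $A$
and $B$ which preserves simple modules, then $A\simeq B$.
\end{Prop}

\begin{proof}
Write $A\simeq\gr_GB$ and lift each arrow from $i$ to $j$ of weight $n$ to an
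element of $e_jG^ne_i$. This defines a surjection $kQ\to B$. A relation as in the
statement is sent into $e_jG^{d+1}e_i$, which is zero. So $A$ maps onto $B$, and
the two algebras have the same dimension.
\end{proof}

This applies, for instance, to all reduced truncated path algebras.

\begin{Rem}
The proofs of Theorems \ref{main} and \ref{triangular} use only that the simple
modules are one-dimensional. So both hold for quiver algebras over an arbitrary
field.
\end{Rem}

\section{A counterexample}

We now show that Corollary \ref{graded}(3) fails when only one of the algebras
is positively graded, even for selfinjective-free algebras. The construction has
two steps. First we compare two self-injective algebras which differ only in the
socle of one projective module. Then we add a vertex to destroy all
projective-injective modules.

Riedtmann \cite{Riedtmann} described the non-standard self-injective algebras of
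finite type by altering a mesh relation in the Auslander-Reiten quiver. The first
step rests on the observation that, in a tube, such an alteration can be pushed
off to infinity. Other socle equivalences which induce stable equivalences were
studied by Ohnuki \cite{Ohnuki}.

Let $\Lambda$ be a connected self-injective algebra of infinite representation
type, let $P=\Lambda e$ be an indecomposable projective module and let
$S=\tp P$. Consider the condition
$$(\ast)\qquad \soc P\simeq S,\qquad\rad P/\soc P\mbox{ is indecomposable},
\qquad\Omega^2S\simeq P/\soc P .$$
Note that $\soc P$ is a two-sided ideal of $\Lambda$.

\begin{Prop}\label{tube}
Let $(\Lambda,P=\Lambda e)$ and $(\Lambda',P'=\Lambda'e')$ be two such pairs
satisfying $(\ast)$. Suppose that there is an isomorphism
$\Lambda/\soc P\simeq\Lambda'/\soc P'$ sending $e$ to $e'$. Then there is a
stable equivalence between $\Lambda$ and $\Lambda'$ which preserves simple
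modules.
\end{Prop}

\begin{proof}
Let $C$ be the common quotient, and put $\T=\smod\Lambda$ and
$\T'=\smod\Lambda'$.

\medskip
{\it Step 1: Both categories are quotients of $\md C$.} Every indecomposable
$\Lambda$-module other than $P$ is a $C$-module. Put $X=\rad P$, $Y=P/\soc P$
and $H=X/\soc P$. Then $X$ is the injective envelope and $Y$ is the projective
cover of $S$ in $\md C$. So these three modules are the same for $\Lambda$ and
for $\Lambda'$. The almost split sequences of $C$ are those of $\Lambda$, with
the exception of
$$0\lra X\lra H\oplus P\lra Y\lra0 .$$

The natural functor $\pi:\md C\to\T$ is full and dense. Its kernel is generated
by the identity maps of the indecomposable projective $C$-modules other than $Y$
and by the composite $\iota:X\to P\to Y$. The same description holds for $\T'$,
with $\iota$ replaced by the composite $\iota':X\to P'\to Y$. Each of $\iota$ and
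$\iota'$ is a composite of irreducible maps $X\to H$ and $H\to Y$.

\medskip
{\it Step 2: A small ideal of $\T$.} The Auslander-Reiten formula gives natural
isomorphisms $\T(M,N)\simeq D\T(N,\Sigma M)$, where
$\Sigma=\Omega^{-1}\tau=\Omega\nu$ and $\nu$ is the Nakayama functor. By
$(\ast)$, we have $\nu S\simeq S$ and $\Omega^3S\simeq S$. So $X=\Omega S$ is
$\tau$-periodic. By \cite{HPR}, its stable component is an infinite tube, and $X$
lies at the mouth because $H$ is indecomposable.

We have $\Sigma X\simeq\Omega^2S\simeq Y=\tau^{-1}X$. Thus $\tau\Sigma$ induces
an automorphism of the tube which fixes a vertex, and therefore
$\Sigma M\simeq\tau^{-1}M$ for all $M$ in the tube. Moreover,
$\T(X,Y)\simeq D\T(X,X)$ is one-dimensional.

Put $M_1=X$. Given $M_n$, let $a_n:M_n\to N_n$ be the arrow of the tube pointing
away from the mouth, and put $M_{n+1}=\tau N_n$. So $M_n$ has quasi-length $n$,
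and $N_1=H$. By duality, choose

\begin{itemize}
\item $w_n\in\T(M_n,\tau^{-1}M_n)$ corresponding to a non-zero linear form on
$\T(\Sigma M_n,\Sigma M_n)$ which vanishes on the radical;
\item $c_n\in\T(M_n,N_n)$ corresponding to a non-zero linear form on
$\T(N_n,\Sigma M_n)$ which vanishes on $\rad^2$.
\end{itemize}

Both are unique up to scalars. The naturality of the duality gives the following
statements for a radical map $h$ between indecomposable objects of $\T$.

(i) The composite of $w_n$ with $h$, on either side, is zero.

(ii) We have $hc_n=0$, unless $h$ is an irreducible map $N_n\to\tau^{-1}M_n$. In
that case $hc_n$ is a non-zero multiple of $w_n$.

(iii) We have $c_nh=0$, unless $h$ is an irreducible map $M_{n+1}\to M_n$. In
that case $c_nh$ is a non-zero multiple of $w_{n+1}$.

Let $N_n\to L$ be the arrow pointing away from the mouth. It kills $c_n$ by (ii),
so the Auslander-Reiten triangle ending in $L$ shows that $c_n$ factors through
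$\tau L$. This module has quasi-length $n+2$, and hence $c_n\in\rad^2$.
Consequently, the maps $c_n$ and $w_n$ span an ideal $\mathcal N$ of $\T$ with
\begin{equation}\label{ideal}
\mathcal N\subseteq\rad^2,\qquad
\rad^2\cdot\,\mathcal N=\rad\cdot\,\mathcal N\cdot\rad=\mathcal N\cdot\rad^2=0 .
\end{equation}
In particular $\mathcal N^2=0$.

\medskip
{\it Step 3: A derivation.} Choose irreducible maps representing the arrows of
the Auslander-Reiten quiver of $C$. Modulo $\rad^3$, the category of
indecomposable $C$-modules is the path category of this quiver modulo the paths of
length three and the mesh relations. There is one mesh relation for each almost
split sequence. In the meshes of our tube, every path has a non-zero coefficient.

Given scalars $\lambda_n$, put $\partial(a_n)=\lambda_nc_n$ and $\partial(a)=0$
for all other arrows. Extend $\partial$ to paths by the rule
$$\partial(gf)=\pi(g)\,\partial(f)+\partial(g)\,\pi(f).$$
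By (\ref{ideal}), $\partial$ vanishes on paths of length at least three. The arrow
$a_n$ occurs only in the meshes starting at $M_n$ and at $M_{n+1}$. For $n\geq2$,
statements (ii) and (iii) show that $\partial$ sends the mesh relation starting at
$M_n$ to
$$(s_n\lambda_n+t_n\lambda_{n-1})\,w_n,$$
where $s_n$ and $t_n$ are non-zero scalars independent of the $\lambda$'s. No mesh
of $C$ starts at the injective module $M_1=X$. Hence, for any choice of
$\lambda_1$, we can choose $\lambda_2,\lambda_3,\dots$ successively so that
$\partial$ vanishes on all mesh relations. It then defines a derivation
$\partial:\md C\to\mathcal N$ which vanishes on $\rad^3$.

By Step 1 and (ii), $\partial(\iota')=s_1\lambda_1w_1$ with $s_1\neq0$. Since
$w_1$ spans $\T(X,Y)$, we can choose $\lambda_1$ such that
$\pi(\iota')+\partial(\iota')=0$.

\medskip
{\it Step 4: The equivalence.} As $\mathcal N^2=0$, the rule
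$f\mapsto\pi(f)+\partial(f)$ is a functor $\md C\to\T$ which is the identity on
objects. It agrees with $\pi$ on $\rad^3$ and is congruent to $\pi$ modulo
$\rad^2$. So its image contains $\rad^3$ and generates $\T$ modulo $\rad^3$;
that is, the functor is full. It kills $\iota'$, and therefore it induces a full
functor $\T'\to\T$ which is the identity on $C$-modules.

In particular $\dim\T'(M,N)\geq\dim\T(M,N)$ for all $C$-modules $M$ and $N$.
Interchanging $\Lambda$ and $\Lambda'$ gives equality. So the functor is an
equivalence.
\end{proof}

For a self-injective algebra $\Lambda$ without semisimple summands, let
$\Lambda^+$ be the following one-point coextension. Add a vertex $\omega$ to the
quiver, add an arrow $d_i:i\to\omega$ for every old vertex $i$, and impose the
relations $d_i\cdot\rad\Lambda=0$. Every non-simple indecomposable projective
$\Lambda^+$-module has a two-dimensional socle, and $S_\omega$ is not injective.
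So $\Lambda^+$ has no non-zero projective-injective modules.

\begin{Lem}\label{coext}
Let $\Lambda$ and $\Lambda'$ be self-injective algebras without semisimple
summands. If there is a stable equivalence between them which preserves simple
modules, then $\Lambda^+$ and $\Lambda'^+$ are stably equivalent.
\end{Lem}

\begin{proof}
Let $\mathcal J$ be the ideal of $\md\Lambda$ generated by the maps $M\to Q$ with
$Q$ projective and image in $\rad Q$. Put $\mathcal E=\md\Lambda/\mathcal J$.
Taking tops is a functor on $\mathcal E$. For $M,N\in\mdP\Lambda$, for $Q$
projective and for $L$ arbitrary, we have
$$\mathcal E(M,N)=\sHom_\Lambda(M,N),\qquad\mathcal E(M,Q)=0,\qquad
\mathcal E(Q,L)=\Hom_\Lambda(\tp Q,\tp L).$$
Composition with maps of the last kind is given by the top functor. Moreover
$\tp M\simeq\bigoplus_iD\sHom_\Lambda(M,S_i)$, naturally in $M$. So the given
stable equivalence extends to an equivalence $\mathcal E\to\mathcal E'$ which
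respects projective modules and commutes with taking tops.

A $\Lambda^+$-module is a $\Lambda$-module $M$ together with a linear map from
$\tp M$ to a vector space. After splitting off copies of the projective module
$S_\omega$, we may assume that this map is surjective, and we describe it by its
kernel $W\subseteq\tp M$. A morphism $(M,W)\to(M_1,W_1)$ is then a map
$M\to M_1$ whose top sends $W$ into $W_1$. The projective objects among these
pairs are the $(Q,0)$ with $Q$ projective, and every map in $\mathcal J$ factors
through one of them.

Therefore $\smod\Lambda^+$ is the category of pairs $(M,W)$ with
$M\in\mathcal E$ and $W\subseteq\tp M$, modulo the objects $(Q,0)$. This
description is preserved by the equivalence $\mathcal E\to\mathcal E'$.
\end{proof}

We apply these results to the preprojective algebra of type $D_4$ and one of its
socle deformations; such deformations were studied in \cite{BS,BES}. Let $Q$ be
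the quiver with vertices $0,1,2,3$ and arrows $\beta_i:0\to i$ and
$\gamma_i:i\to0$ for $i=1,2,3$. Paths are composed from right to left, and
$x_i=\gamma_i\beta_i$. For $\lambda\in\{0,1\}$, let $\Pi_\lambda$ be the quotient
of $kQ$ by the paths of length five and the relations
$$x_1+x_2+x_3=0,\qquad\beta_2\gamma_2=\beta_3\gamma_3=0,\qquad
\beta_1\gamma_1=\lambda\sigma,\quad\mbox{where }\sigma=\beta_1x_2\gamma_1 .$$

\begin{Thm}\label{counter}
Let $k$ have characteristic two. Then $\Pi_0^+$ and $\Pi_1^+$ are reduced algebras
of dimension $33$ without non-zero projective-injective modules, and $\Pi_0^+$ has
quadratic relations. The two algebras are stably equivalent, but they are not
isomorphic.
\end{Thm}

\begin{proof}
The algebra $\Pi_0=kQ/I$ is the preprojective algebra of type $D_4$, and we use the
following well-known facts about it. The four quadratic relations generate $I$. The
algebra is self-injective, and its indecomposable projective modules have
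dimensions $10,6,6,6$. Their socles are spanned by $x_1x_2$ and by
$\beta_ix_j\gamma_i$ with $j\neq i$.

Let $\mathfrak m$ be the ideal of $kQ$ generated by the arrows. The ideal $I_1$
defining $\Pi_1$ is spanned by $\mathfrak mI+I\mathfrak m$ and the four displayed
relations. Hence $I+k\sigma=I_1+k\sigma$, and the graded algebra associated with
the radical filtration of $\Pi_1$ is $\Pi_0$. It follows that $\Pi_1$ is
self-injective of dimension $28$, with socles spanned by the same paths, and that
$\Pi_0/k\sigma=\Pi_1/k\sigma$. This quotient has infinite representation type,
because its corner algebra at the vertex $0$ is
$k\langle x,y\rangle/(x^2,y^2,(x+y)^2)$.

We check $(\ast)$ for $P=\Pi_\lambda e_1$. The module $\rad P$ has simple top, so
$\rad P/\soc P$ is indecomposable. The second syzygy of $S_1$ is the kernel of the
surjection $P_0\to\rad P$ given by right multiplication with $\gamma_1$, and it has
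dimension $5$. For $\lambda=0$ it is generated by $\beta_1$, since
$\beta_1\gamma_1$ is the only defining relation starting at $1$. For $\lambda=1$ it
contains $\beta_1-\beta_1x_2$. Looking at the terms of lowest degree, we see that
this element generates a submodule of dimension at least $5$. In both cases
$\Omega^2S_1$ is a five-dimensional quotient of $P$, that is, it is $P/\soc P$.

By Proposition \ref{tube} and Lemma \ref{coext}, the algebras $\Pi_0^+$ and
$\Pi_1^+$ are stably equivalent. They have dimension $28+5$. They have no nodes,
since $\omega$ is a sink and the paths $\gamma_i\beta_i$ and $\beta_2\gamma_1$ are
non-zero.

As $\omega$ is the only sink, an isomorphism $\Pi_0^+\simeq\Pi_1^+$ would induce an
isomorphism $\Pi_0\simeq\Pi_1$. In $\Pi_1$ we have
$\sigma=\sum_i(\beta_i\gamma_i-\gamma_i\beta_i)$, so the space of commutators
$[\Pi_1,\Pi_1]$ contains a non-zero ideal. We show that $[\Pi_0,\Pi_0]$ does not.

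Let $t$ be the linear form on $kQ$ with value $1$ on the closed paths of length four
which visit two of the vertices $1,2,3$, and with value $0$ on all other paths. It
vanishes on commutators. It also vanishes on $I$, because
$$t(\beta_i\gamma_i\beta_i\gamma_i)=0\qquad\mbox{and}\qquad
t\bigl((x_1+x_2+x_3)x_j\bigr)=2=0 .$$
But $t$ is non-zero on each of the four minimal ideals of $\Pi_0$. Hence
$\Pi_0\not\simeq\Pi_1$.
\end{proof}

By Corollary \ref{graded}, the algebra $\Pi_1^+$ degenerates to $\Pi_0^+$ and
admits no positive grading. The example is specific to characteristic two, and we
do not treat other characteristics here. Both algebras have infinite global
dimension, whereas triangular algebras have finite global dimension. This suggests
the following question.

\begin{Ques}
Let $A$ be a reduced selfinjective-free algebra of finite global dimension. Is
every reduced algebra which is stably equivalent to $A$ isomorphic to $A$?
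\end{Ques}

\end{document}
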